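\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf \Large Non-abelian doppelg\"{a}ngers for the gravitational\\[2mm] many-body problem in 2+1 dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

\begin{abstract}
In 2+1 dimensions, the double copy can be viewed as a doppelg\"{a}nger relationship between gravity and gauge theory. Point sources have so far been mapped to a compact gauge group only when they are static, with an abelian image, and it has been suggested that solutions lacking a matching subalgebra cannot be mapped at all. We construct an exact, invertible map for any number $N$ of moving, spinning particles whose total deficit angle is below $2\pi$. The colour vectors are fixed in closed form by the momentum spinors, no two colour charges commute, and Gott's bound becomes positivity of the colour inner product. The map preserves braiding and Poisson brackets. It identifies flat-space gravity with a sector of U($N$) BF theory, and anti-de Sitter gravity with a sector of two copies of U($N$) Chern--Simons theory. We also prove a converse for $N\geq3$. No Chern--Simons theory with a compact group can play this role in flat or de Sitter space. For asymptotically conical solutions whose summed rest masses lie below the threshold, the bound on the total deficit angle cannot be relaxed.
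\end{abstract}

\section{Introduction}
\label{sec:intro}

The double copy expresses quantities in gravity in terms of their gauge theory counterparts. It was first formulated for scattering amplitudes~\cite{BCJ}, and also applies to certain exact classical solutions~\cite{MOW,Weyl}. How far the classical correspondence extends is not understood. The best known exact examples involve a single direction in colour space, and those that retain the non-abelian structure are confined to special theories or ans\"{a}tze (see e.g. refs.~\cite{Flatland,AW}).

The question can be posed sharply in three spacetime dimensions, where gravity is a Chern--Simons theory~\cite{AT,Witten}. Building on ref.~\cite{CM}, Moynihan, Reichenberg Ashby and White~\cite{MRW} observed that the double copy then turns into a {\it doppelg\"{a}nger} relationship, in which one passes between theories by replacing generators. They applied this to static point sources, sending two commuting Poincar\'{e} generators into the Cartan subalgebra of a compact group. They further argued that a solution cannot be mapped if it has no matching subalgebra in the gauge theory. The doppelg\"{a}nger viewpoint has since been carried to conformally flat metrics in four dimensions, with a complexified gauge group~\cite{AW}, and three-dimensional gravity has been obtained from an off-shell double copy of Chern--Simons theory~\cite{BBZ,6D}. As far as we know, none of these approaches assigns a solution with a compact gauge group to even two gravitating particles in relative motion.

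In this paper we do so for any number of particles, and determine when it can be done. We first show that replacing generators fails as soon as two particles are separated, even if they are at rest. The way forward is to match inner products instead. Each particle carries a momentum spinor, and we obtain the inner products of $N$ colour vectors by multiplying those of the spinors by a phase and changing their norms. The resulting form is positive, so that the colour group is compact, precisely when the particles carry too little energy to make a time machine~\cite{Gott} or a black hole~\cite{BTZ}. Positions and spins are carried by the $B$ field of a BF theory in flat space, and by a second copy of the gauge theory in anti-de Sitter space. A recurrence argument, valid for every compact group, then shows that these restrictions are necessary.

Our construction has close relatives in the mathematical literature. For the Lorentz holonomies alone, it is an instance of Katz's {\it middle convolution}~\cite{Katz,DR}. We use the description of this operation as a rescaling of triangular matrices, which goes back to Boalch~\cite{BoalchKlein}, who also obtained symplectic isomorphisms of this type for complex groups~\cite{BoalchWeyl}. The Lorentz holonomies that we need are the representations of Deroin and Tholozan~\cite{DT}. That these can be traded for unitary ones, compatibly with braiding, was shown for $N=3$ in ref.~\cite{CL}, and follows in general from the Hodge-theoretic analysis of ref.~\cite{LLL}, as explained in ref.~\cite{BM}. Signature formulae for middle convolution have recently been given in ref.~\cite{Negami}. We give an elementary derivation of the Lorentz part, because we need explicit formulae for it and for its inverse. The new results are the correspondence for complete gravitational solutions, including positions and spins, and the theorems that delimit it.

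Section~\ref{sec:review} collects what we need about point particles in three-dimensional gravity. In section~\ref{sec:main} we construct the map, study its dynamics and prove the converse statements. We conclude in section~\ref{sec:conclude}.

\section{Point particles in Chern--Simons--Witten gravity}
\label{sec:review}

\subsection{Gravity as a gauge theory}

We represent the Lorentz algebra by $\mathfrak{su}(1,1)$, acting on two-component spinors $w$ with conjugates $\bar w=w^\dagger\eta$, where $\eta={\rm diag}(1,-1)$. All values of the cosmological constant $\Lambda$ can be treated together~\cite{Meusburger} by introducing a symbol $\eps$, unaffected by conjugation, with $\eps^2=-\Lambda$. The spin connection and dreibein combine into $\omega+\eps e$, whose field strength
\begin{equation}
(\d\omega+\omega\wedge\omega-\Lambda\, e\wedge e)+\eps\,(\d e+\omega\wedge e+e\wedge\omega)
\end{equation}
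vanishes by the Einstein equations. The action is proportional to the coefficient of $\eps$ in the Chern--Simons action for this field. For $\Lambda=0$ one obtains the Poincar\'{e} algebra, with $\bm P_a=\eps\bm J_a$. For $\Lambda=-1/\ell^2$ one may set $\eps=\pm1/\ell$ to obtain two independent SU(1,1) fields, and for $\Lambda>0$ the group is SL(2,$\mathbb C$). As in ref.~\cite{MRW}, a solution will mean a connection that is flat away from the sources, up to gauge transformations. We do not require the dreibein to be invertible.

\subsection{Holonomies and braids}
\label{sec:hol}

Consider $N\geq2$ particles in the plane, with masses $M_i$ and spins $S_i$. A solution is specified by the holonomies around the particles, up to simultaneous conjugation. Let us begin with a single SU(1,1) field, which we call a {\it Lorentz solution}. The $i$th holonomy is a rotation through the deficit angle $2\alpha_i$ about the velocity $v_i$ of the particle~\cite{DJH}. It can be written in terms of a {\it momentum spinor} $w_i$, unique up to a phase, as
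\begin{equation}
g_i=e^{-i\alpha_i}+i\,w_i\bar w_i,\qquad \bar w_iw_i=2\sin\alpha_i,\qquad \alpha_i=4\pi GM_i\in(0,\pi),
\label{gdef}
\end{equation}
where $G$ is Newton's constant. The relative Lorentz factor $\gamma_{ij}=-v_i\cdot v_j$ is given by
\begin{equation}
|\bar w_iw_j|^2=2\sin\alpha_i\sin\alpha_j\,(1+\gamma_{ij}),
\label{gamma}
\end{equation}
and the holonomy at infinity is $g=g_1\cdots g_N$. The full gravitational holonomies also have the form of eq.~(\ref{gdef}), with $\eps$-dependent spinors $\hat w_i$ and
\begin{equation}
\hat\alpha_i=4\pi G\,(M_i+\eps S_i).
\label{alphahat}
\end{equation}
For $\Lambda=0$, translating a worldline by $x_i$ sends $v_i\to v_i+\eps\,x_i\times v_i$. The $\eps$ part of $\hat\gamma_{ij}$ is thus proportional to $(x_i-x_j)\cdot(v_i\times v_j)$, and measures the impact parameter.

It is easy to write a field with given holonomies. Attach to each particle a thin region extending to infinity, with different regions disjoint. Let $\nu_i$ be a one-form supported in the $i$th region, closed away from the particle, and with unit period around it. For moving particles, we carry these forms along by a time-dependent diffeomorphism of the plane. Since $\nu_i\wedge\nu_j=0$, the field
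\begin{equation}
\omega=\sum_iX_i\,\nu_i,\qquad X_i=i\alpha_i\left(\frac{w_i\bar w_i}{\sin\alpha_i}-1\right),
\label{omega}
\end{equation}
is flat away from the worldlines, and has holonomies $e^{X_i}=g_i$.

The dynamics lies in the way the worldlines wind around each other~\cite{Carlip}. In any Chern--Simons theory, exchanging two neighbouring particles acts on the holonomies as
\begin{equation}
(g_i,g_{i+1})\to(g_ig_{i+1}g_i^{-1},\,g_i),
\label{exchange}
\end{equation}
and such exchanges generate the braid group. By a {\it cluster} we mean the particles inside a simple closed curve. After a suitable braid, any cluster consists of the first $k$ particles and has holonomy $h=g_1\cdots g_k$. Rotating it through a full turn gives the pure braid
\begin{equation}
\tau:\quad g_i\to hg_ih^{-1}\quad(i\leq k),\qquad g_i\to g_i\quad(i>k).
\label{twist}
\end{equation}

We can now say what we are looking for. Fix the masses and spins, and take a set of gravity solutions that is closed under pure braids. A {\it doppelg\"{a}nger} of this set is a map to solutions of a gauge theory with $N$ point sources, which is a homeomorphism onto its image and commutes with pure braids. The first condition says that no information is lost, and the second that the dynamics agree. We place no other restriction on the map or on the colour charges.

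\subsection{Subcritical solutions}
\label{sec:subcritical}

The matrix $g$ does not determine the total deficit angle, as it forgets complete turns. Following ref.~\cite{CFGO}, we keep track of these in the universal cover of the Lorentz group. Each $g_i$ acts on the circle of null directions, and has a unique lift $\tilde g_i$ to the real line with $x<\tilde g_i(x)<x+2\pi$. Let $2\beta_k$ be the Poincar\'{e} translation number (the mean displacement per iteration) of $\tilde g_1\cdots\tilde g_k$, and put
\begin{equation}
\sigma_k=\alpha_1+\ldots+\alpha_k,\qquad\sigma=\sigma_N,\qquad\beta=\beta_N .
\end{equation}
Thus $\sigma$ measures the sum of the rest masses, and $\beta$ the total mass. The $\beta_k$ are continuous in the data, and cannot decrease with $k$ because every factor moves points forward. If $\beta_k\notin\pi\mathbb Z$, the product is conjugate to a rotation through $2\beta_k$, and has trace $2\cos\beta_k$. We call a solution {\it subcritical} if $\beta<\pi$, i.e. if its total deficit angle is less than $2\pi$. This condition is invariant under braids.

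Two rotations with half-angles $a,b\in(0,\pi)$ and relative Lorentz factor $\gamma$ have a product whose trace is
\begin{equation}
2\cos a\cos b-2\gamma\sin a\sin b .
\label{twobody}
\end{equation}
At $\gamma=1$ the product has half-angle $a+b$. The trace decreases strictly with $\gamma$, so the half-angle moves monotonically towards $\pi$, and stays there once the trace reaches $-2$. The product is therefore subcritical if and only if $a+b<\pi$ and its trace exceeds $-2$. In that case its half-angle is at least $a+b$, with equality only for $\gamma=1$. For a subcritical solution this gives $\beta_k\geq\beta_{k-1}+\alpha_k$, and hence
\begin{equation}
0\leq\beta_k-\sigma_k\leq\beta-\sigma,\qquad\beta_k+\sigma_k\leq\beta+\sigma .
\label{monotone}
\end{equation}
We have $\beta=\sigma$ exactly when all velocities coincide. We call such solutions {\it static}, and all others {\it moving}.

\section{Non-abelian doppelg\"{a}ngers in 2+1 dimensions}
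\label{sec:main}

Having described the gravity solutions, we now look for their gauge theory counterparts. We first treat Lorentz solutions, and restore the remaining degrees of freedom in sections~\ref{sec:flat} and~\ref{sec:AdS}.

\subsection{The limits of generator replacement}
\label{sec:replacement}

Suppose that a flat-space solution takes values in a subalgebra $\mathfrak h\subset\mathfrak{iso}(2,1)$, which is isomorphic to a subalgebra of a compact Lie algebra. Then $\mathfrak h$ is the direct sum of an abelian and a compact semisimple algebra. The latter meets the translation ideal trivially, so it embeds in $\mathfrak{so}(2,1)$ and must vanish. All holonomies therefore commute. However, the holonomy of a massive particle is a screw motion that preserves exactly one timelike line in Minkowski space, and commuting screw motions must preserve the same line. Replacing generators thus works only if the axes of all the particles coincide.

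This excludes even separated static particles, and so requires a comment on the multicentre solution of ref.~\cite{MRW}. In the notation used there, that solution is made abelian by a translation with parameter $e^{-i\Xi}Z(z)$. On circling the $n$th centre, $Z-Z(z_n)$ acquires the same phase as $e^{i\Xi}$. The parameter is then single-valued only if $Z(z_n)=0$ for every $n$, which fails for separated centres. The resulting abelian field solves the gauge theory equations, but its holonomies no longer record the separations. We will recover these in section~\ref{sec:flat}.

\subsection{Colour vectors from momentum spinors}
\label{sec:forward}

Let $W$ be the $2\times N$ matrix with columns $w_i$, and $K=W^\dagger\eta W$ the matrix of spinor products $K_{ij}=\bar w_iw_j$. Define an upper triangular matrix $V$ by
\begin{equation}
V_{ii}=e^{-i\alpha_i},\qquad V_{ij}=-iK_{ij}\quad(i<j),
\end{equation}
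and consider the Hermitian matrices
\begin{equation}
Q_\theta=i\left(e^{-i\theta}V-e^{i\theta}V^\dagger\right).
\label{Qdef}
\end{equation}
One has $Q_0=K$, and in general
\begin{equation}
(Q_\theta)_{ii}=2\sin(\alpha_i+\theta),\qquad(Q_\theta)_{ij}=e^{-i\theta}\,\bar w_iw_j\quad(i<j).
\label{Qcomp}
\end{equation}
We wish to interpret $Q_\theta$ as a matrix of inner products of colour vectors, for which it must be positive definite.

To examine this, we use an identity due in essence to Killing and Coxeter (see ref.~\cite{BoalchKlein}). From eq.~(\ref{gdef}),
\begin{equation}
e^{i\alpha_i}g_iW=W\rho_i,\qquad\rho_i=1-V_{ii}^{-1}E_{ii}(V-V^\dagger),
\end{equation}
where $E_{ii}$ projects onto the $i$th coordinate. Let $z=\rho_1\cdots\rho_Ny$. Each $\rho_i$ changes only the $i$th component, and it acts after the components with $j>i$ have been changed. Thus
\begin{equation}
V_{ii}z_i+\sum_{j>i}V_{ij}z_j=\sum_{j\leq i}(V^\dagger)_{ij}\,y_j ,
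\end{equation}
which says that $Vz=V^\dagger y$. We conclude that
\begin{equation}
e^{i\sigma}g\,W=WT,\qquad T=V^{-1}V^\dagger=1+(iV^{-1}W^\dagger\eta)\,W .
\label{Coxeter}
\end{equation}
If $W$ has rank two, this implies $e^{i\sigma}g=1+W(iV^{-1}W^\dagger\eta)$. The non-zero eigenvalues of a product of two matrices do not depend on their order, so
\begin{equation}
\det(\lambda-T)=(\lambda-1)^{N-2}\det(\lambda-e^{i\sigma}g).
\label{charpoly}
\end{equation}
This extends to rank one by continuity. Writing $Q_\theta=ie^{-i\theta}V(1-e^{2i\theta}T)$ and using $\det V=e^{-i\sigma}$, we obtain
\begin{equation}
\det Q_\theta=(2\sin\theta)^{N-2}\left[\Tr\,g-2\cos(2\theta+\sigma)\right].
\label{det}
\end{equation}
The $k$th leading principal minor of $Q_\theta$ is given by the same formula applied to the first $k$ particles, as one may check directly for $k=1$.

Now take a subcritical solution, and choose $\theta$ in the window
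\begin{equation}
\beta<2\theta+\sigma<2\pi-\beta .
\label{window}
\end{equation}
This implies $0<\theta<\pi-\sigma$. By eq.~(\ref{monotone}), it also implies $\beta_k<2\theta+\sigma_k<2\pi-\beta_k$ for every $k$. All leading minors are then positive, and so is $Q_\theta$. The midpoint of the window,
\begin{equation}
\theta_*=\frac{\pi-\sigma}{2},
\end{equation}
depends only on the rest masses, and so serves for all subcritical solutions at once.

Conversely, suppose that $\sigma<\pi$ and that $Q_{\theta_*}$ is positive. We have $\beta_1=\alpha_1<\pi$. If $\beta_{k-1}<\pi$, positivity of the $(k-1)$th minor gives $\beta_{k-1}<\pi-(\sigma-\sigma_{k-1})$, so that $\beta_{k-1}+\alpha_k<\pi$. Positivity of the $k$th minor gives $\Tr(g_1\cdots g_k)>-2$. The criterion below eq.~(\ref{twobody}) then yields $\beta_k<\pi$, and by induction
\begin{equation}
Q_{\theta_*}>0\quad\Longleftrightarrow\quad\beta<\pi\qquad(\sigma<\pi).
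\label{iff}
\end{equation}

For $\theta$ in the window we may write $Q_\theta=C^\dagger C$, where $C$ is unique up to a U($N$) rotation. Its columns $c_i$ are our {\it colour vectors}, and we define the gauge field by
\begin{equation}
A=\sum_iY_i\,\nu_i,\qquad Y_i=\frac{i(\alpha_i+\theta)}{\sin(\alpha_i+\theta)}\,c_ic_i^\dagger .
\label{Adef}
\end{equation}
This solves the U($N$) Chern--Simons equations with point colour charges $Y_i$, and its holonomies are
\begin{equation}
U_i=e^{Y_i}=1+ie^{i(\alpha_i+\theta)}c_ic_i^\dagger .
\label{Udef}
\end{equation}
Lorentz transformations leave $K$ unchanged, and rephasing $w_i$ merely rephases $c_i$. We therefore have a map $\Phi_\theta$ between gauge equivalence classes.

The derivation of eq.~(\ref{Coxeter}) applies equally to the colour vectors, with $V\to e^{-i\theta}V$. For $U=U_1\cdots U_N$ it gives
\begin{equation}
UC=e^{2i\theta}\,CT .
\label{CoxeterU}
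\end{equation}
Together with eq.~(\ref{charpoly}), this fixes the eigenvalues at the sources and at infinity:
\begin{align}
{\rm spec}\,U_i&=\{e^{2i(\alpha_i+\theta)},1,\ldots,1\},\notag\\
{\rm spec}\,U&=\{e^{2i\varphi_+},e^{2i\varphi_-},e^{2i\theta},\ldots,e^{2i\theta}\},\qquad\varphi_\pm=\theta+\tfrac12(\sigma\pm\beta)\in(0,\pi).
\label{spectra}
\end{align}
Equations~(\ref{gamma}, \ref{Qcomp}) provide a dictionary between colour and kinematics:
\begin{equation}
\frac{|c_i^\dagger c_j|^2}{(c_i^\dagger c_i)(c_j^\dagger c_j)}=\frac{\sin\alpha_i\,\sin\alpha_j}{\sin(\alpha_i+\theta)\sin(\alpha_j+\theta)}\;\frac{1+\gamma_{ij}}{2}\qquad(i\neq j).
\label{dictionary}
\end{equation}
The $c_i$ form a basis and no two of them are orthogonal, so no two of the charges $Y_i$ commute.

As an example, take two equal masses with rapidities $\pm\xi$, and $\theta=\theta_*=\pi/2-\alpha_1$. The right-hand side of eq.~(\ref{dictionary}) is $\sin^2\alpha_1\cosh^2\xi$, and the Cauchy--Schwarz inequality for the colour vectors reads
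\begin{equation}
\sin(4\pi GM_1)\cosh\xi<1 .
\end{equation}
This is the bound whose violation produces closed timelike curves in Gott's spacetime~\cite{Gott}. We note also that for a static solution the lower edge of the window is $\theta=0$. There $Q_0$ has rank one, and we recover an abelian field with charges proportional to the masses, as in ref.~\cite{MRW}.

The map extends to massless particles, for which $\alpha_i=0$ and $w_i$ is null. Such a solution is a limit of massive ones. If eq.~(\ref{window}) holds, $Q_\theta$ is then a limit of positive matrices, and its determinant is non-zero by eq.~(\ref{det}), so it remains positive. In what follows we keep all particles massive.

\subsection{Momentum spinors from colour vectors}
\label{sec:inverse}

We now show that the conditions of eq.~(\ref{spectra}) characterise the image. Fix $\sigma\leq\beta<\pi$ and $\theta$ obeying eq.~(\ref{window}), and take any U($N$) solution with these eigenvalues. Each $U_i$ has the form of eq.~(\ref{Udef}), with $c_i^\dagger c_i=2\sin(\alpha_i+\theta)$. A vector orthogonal to all the $c_i$ would be fixed by $U$, which has no unit eigenvalue, so $C$ is invertible. There is a unique upper triangular $V$ with $V_{ii}=e^{-i\alpha_i}$ for which $C^\dagger C=Q_\theta$, and eq.~(\ref{CoxeterU}) holds for it. Comparing $Q_\vartheta=ie^{-i\vartheta}V(1-e^{2i\vartheta}T)$ at a general angle $\vartheta$ with its value at $\theta$, we find
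\begin{equation}
Q_\vartheta=C^\dagger f_\vartheta(U)\,C,\qquad f_\vartheta(e^{2i\varphi})=\frac{\sin(\varphi-\theta+\vartheta)}{\sin\varphi}.
\label{fdef}
\end{equation}
The function $f_0$ vanishes at $e^{2i\theta}$, so only two eigenvectors of $U$ contribute to $Q_0$. Let $\psi_\pm$ be unit eigenvectors with eigenvalues $e^{2i\varphi_\pm}$. Then $Q_0$ is the matrix of products of the spinors
\begin{equation}
w_i=\begin{pmatrix}\kappa_+\,\psi_+^\dagger c_i\\[1mm]\kappa_-\,\psi_-^\dagger c_i\end{pmatrix},\qquad\kappa_\pm=\sqrt{\frac{\sin\frac12(\beta\pm\sigma)}{\sin\varphi_\pm}}\,.
\label{inverse}
\end{equation}
The Lorentzian signature arises because $f_0(e^{2i\varphi_\pm})=\pm\kappa_\pm^2$.

These spinors obey $\bar w_iw_i=2\sin\alpha_i$, and so define a Lorentz solution whose triangular matrix is $V$. On the spectrum of $U$, the numerator of $f_{\theta_*}$ takes the positive values $\sin\theta_*$ and $\cos(\beta/2)$. Hence $Q_{\theta_*}>0$, and the solution is subcritical by eq.~(\ref{iff}). Equation~(\ref{charpoly}) gives $\Tr\,g=2\cos\beta$, so its total deficit angle is $2\beta$.

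The solution is also unique, since $K$ determines the spinors up to U(1,1). If two of them are independent, they fix the transformation, and all other spinors are determined by their products with these two. Otherwise all spinors are parallel and timelike, and the claim is immediate. Finally, eq.~(\ref{inverse}) depends smoothly on the colour data for $\beta>\sigma$, where $e^{2i\varphi_\pm}$ are simple eigenvalues. It remains continuous at $\beta=\sigma$, where $\kappa_-$ vanishes. We have thus established:

\medskip\noindent
{\bf (I)} {\it The map $\Phi_\theta$ is a homeomorphism from the Lorentz solutions obeying eq.~(\ref{window}) onto the set of all U($N$) Chern--Simons solutions with the eigenvalues of eq.~(\ref{spectra}), where $\beta\geq\sigma$ obeys eq.~(\ref{window}). It is a diffeomorphism for moving solutions, and for $\theta=\theta_*$ it is defined on every subcritical solution.}

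\medskip
In words, a momentum spinor is the projection of a colour vector onto two directions selected by the total colour holonomy.

\subsection{Doppelg\"{a}nger dynamics: braids and Poisson brackets}
\label{sec:dynamics}

To compare the dynamics of the two theories, we use a simple observation. Suppose that $P$ is a matrix for which $P^\dagger VP$ is again upper triangular, with the same diagonal entries up to reordering. By eq.~(\ref{Qdef}), the spinors $WP$ are then mapped to the colour vectors $CP$.

Under the exchange of eq.~(\ref{exchange}), the spinors and colour vectors become
\begin{equation}
(w_i,w_{i+1})\to(w_{i+1}+tw_i,\;w_i),\qquad(c_i,c_{i+1})\to(c_{i+1}+tc_i,\;c_i).
\end{equation}
The coefficient is the same in both theories, because
\begin{equation}
t=ie^{i\alpha_i}K_{i,i+1}=ie^{i(\alpha_i+\theta)}(Q_\theta)_{i,i+1}=-V_{i,i+1}/V_{ii}.
\end{equation}
Both transformations are therefore given by one matrix $P$. The only entry of $P^\dagger VP$ that could appear below the diagonal is $V_{i,i+1}+tV_{ii}=0$, and the two diagonal entries are interchanged. Hence $\Phi_\theta$ commutes with all braids. In particular, we may apply eqs.~(\ref{charpoly}, \ref{CoxeterU}) to any cluster. If it contains $k$ particles and has holonomies $h$ and $H$ in gravity and gauge theory respectively, then its Wilson loops are related by
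\begin{equation}
\Tr\,H=N-k+(k-2)\,e^{2i\theta}+e^{i(2\theta+\sigma_k)}\,\Tr\,h .
\end{equation}

Next, consider the Poisson brackets. We take both Chern--Simons actions to have the same level, with the bilinear form $-\Tr(XY)$ in the defining representations. By Goldman's theorem~\cite{Goldman} (see ref.~\cite{FR} for punctured surfaces), an invariant function of a cluster holonomy generates a flow that conjugates the holonomies inside the cluster by the exponential of its gradient, and leaves the others fixed.

Apply this to $\beta_2$, assuming $v_1\neq v_2$. In gravity, $g_1g_2$ has eigenvalues $e^{\pm i\beta_2}$. In the gauge theory, $U_1U_2$ has the eigenvalues $e^{i(2\theta+\sigma_2\pm\beta_2)}$ on the span of $c_1$ and $c_2$, and is the identity on its complement. In both cases $\beta_2$ is half the difference of two eigenphases. Its gradient is $\frac i2(\Pi_+-\Pi_-)$, where $\Pi_\pm$ are the corresponding projectors. By eqs.~(\ref{Coxeter}, \ref{CoxeterU}), both flows multiply the first two columns of $W$ or $C$ on the right by the same matrix
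\begin{equation}
F=\exp\left[\tfrac{is}{2}(\pi_+-\pi_-)\right],
\end{equation}
where $s$ is the flow parameter and $\pi_\pm$ are the spectral projectors of the two-particle matrix $T$. The flows are isometries of spinor and colour space respectively, so $F$ preserves the leading $2\times2$ blocks of both $K$ and $Q_\theta$. It therefore preserves that of $V=(Q_\theta-e^{i\theta}K)/(2\sin\theta)$. Our observation now applies with $P=F\oplus1$, and shows that $\Phi_\theta$ identifies the two flows.

Braids preserve the brackets in both theories, and can bring any pair $g_i,g_j$ with $i<j$ to the first two positions. By eq.~(\ref{twobody}), the two brackets thus agree whenever one argument is a Lorentz factor $\gamma_{ij}$. If the velocities span Minkowski space, a variation that preserves all of their inner products is an overall Lorentz transformation. The $\d\gamma_{ij}$ then span the cotangent space, and the brackets agree completely. Such configurations are dense for $N\geq3$, so the agreement holds everywhere by continuity. For $N=2$ the only invariant is $\beta$, and both brackets vanish. Hence:

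\medskip\noindent
{\bf (II)} {\it The map $\Phi_\theta$ commutes with the braid group, and is a Poisson isomorphism on moving solutions.}

\subsection{Positions and spins in flat space}
\label{sec:flat}

For $\Lambda=0$, the gravitational action is proportional to $\int\Tr[e\wedge(\d\omega+\omega\wedge\omega)]$. Its counterpart with a compact gauge group is BF theory,
\begin{equation}
S_{\rm BF}\propto\int\Tr\left[B\wedge(\d A+A\wedge A)\right],
\end{equation}
with $A$ and $B$ valued in $\mathfrak u(N)$. The field equations say that $A+\eps B$ is flat, where $\eps^2=0$.

Take a gravity solution whose Lorentz part is moving and subcritical, and keep $\theta$ fixed in the window. Its holonomies are the first-order Taylor expansions of a one-parameter family of Lorentz solutions, in which the masses may vary. We may therefore insert $\hat w_i$ and $\hat\alpha_i$ into eqs.~(\ref{Qcomp}, \ref{Adef}) and expand in $\eps$, to obtain
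\begin{equation}
\omega+\eps e=\sum_i\hat X_i\,\nu_i\quad\longrightarrow\quad A+\eps B=\sum_i\hat Y_i\,\nu_i .
\label{flatmap}
\end{equation}
The eigenvalues in eq.~(\ref{spectra}) have constant multiplicities along the family, so the colour holonomies can be diagonalised smoothly. Consequently, $\hat U_i$ and $\hat U$ are conjugate to diagonal matrices with the entries of eq.~(\ref{spectra}), after replacing $\alpha_i$, $\sigma$ and $\beta$ by their hatted versions. The $\eps$ part of $\hat\beta$ is $4\pi G$ times the total angular momentum.

Conversely, take any BF solution in these conjugacy classes. The construction of section~\ref{sec:inverse} involves only algebraic operations, and square roots of quantities whose leading terms are positive for $\beta>\sigma$. It therefore holds verbatim to first order in $\eps$, and eq.~(\ref{inverse}) returns the spinors $\hat w_i$. These are unique, since two of them are independent at leading order. The exchange identities of section~\ref{sec:dynamics} are also algebraic, and continue to hold.

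It remains to compare the brackets. Write $O+\eps O'$ for an observable evaluated on the full holonomies, and $\{\cdot,\cdot\}_0$ for the bracket of section~\ref{sec:dynamics}. Each action is the coefficient of $\eps$ in a Chern--Simons action. With equal normalisations, both theories then have
\begin{equation}
\{O_1,O_2\}=0,\qquad\{O_1,O_2'\}=\{O_1,O_2\}_0,\qquad\{O_1',O_2'\}=\left(\{O_1,O_2\}_0\right)',
\end{equation}
and these relations are preserved because $\Phi_\theta$ preserves $\{\cdot,\cdot\}_0$. We arrive at:

\medskip\noindent
{\bf (III)} {\it For $\Lambda=0$, eq.~(\ref{flatmap}) is a bijection from the moving subcritical solutions, with arbitrary positions and spins, onto the U($N$) BF solutions in the conjugacy classes above. It commutes with braids and preserves Poisson brackets.}

\medskip
The impact parameters can be read off from the $\eps$ part of eq.~(\ref{dictionary}). For static particles $v_i\times v_j=0$, so their separations must be treated differently. In this case we may choose $\omega$ to be diagonal, and set
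\begin{equation}
A=\omega,\qquad e=\begin{pmatrix}ie_0&\zeta\\ \zeta^*&-ie_0\end{pmatrix}\quad\longrightarrow\quad B=\begin{pmatrix}ie_0&i\zeta\\ i\zeta^*&-ie_0\end{pmatrix}.
\end{equation}
The torsion equation is linear in $e$, and does not mix its diagonal and off-diagonal parts, so this solves SU(2) BF theory. The residual gauge transformations are diagonal rotations and arbitrary shifts in both theories, and they correspond under the same rule. This gives a doppelg\"{a}nger of the static multicentre solution that retains the separations.

\subsection{Anti-de Sitter space and the double copy}
\label{sec:AdS}

For $\Lambda=-1/\ell^2$, a gravity solution is a pair of Lorentz solutions $\omega\pm e/\ell$. Their sources have $\alpha_i^\pm=4\pi G(M_i\pm S_i/\ell)$, which we take to lie in $(0,\pi)$, and the action is the difference of two Chern--Simons actions. We call the solution subcritical if both $\beta^+$ and $\beta^-$ are less than $\pi$. It then looks from infinity like a conical defect below the threshold for a BTZ black hole~\cite{BTZ}. Applying (I) and (II) to each half gives:

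\medskip\noindent
{\bf (IV)} {\it For $\Lambda<0$, the subcritical solutions correspond one-to-one with pairs of U($N$) Chern--Simons solutions, at opposite levels, that have the eigenvalues of eq.~(\ref{spectra}) with parameters $\alpha_i^\pm$, $\beta^\pm$ and $\theta_*^\pm$. The correspondence commutes with braids, and preserves Poisson brackets wherever both halves are moving.}

\medskip
This is a double copy in the literal sense. Two independent non-abelian solutions with compact gauge group determine one solution of gravity, through eqs.~(\ref{inverse}) and~(\ref{omega}).

\subsection{When does a doppelg\"{a}nger exist?}
\label{sec:converse}

One may wonder whether another group, or another map, could avoid the need for a $B$ field or reach beyond the threshold. To answer this, let $N\geq3$, and suppose that a set of solutions has a doppelg\"{a}nger in Chern--Simons theory with some compact group. Any element $H$ of a compact group satisfies $H^n\to1$ along some sequence $n\to\infty$. Taking $H$ to be the colour holonomy of a cluster, eq.~(\ref{twist}) shows that the gauge theory solution returns to itself under $\tau^n$ along this sequence. The same must then be true in gravity. In particular, for a cluster of $k<N$ particles, the Wilson loop
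\begin{equation}
{\cal W}_n=\Tr\left(\hat h^n\,\hat g_1\,\hat h^{-n}\,\hat g_N\right)
\end{equation}
must tend to ${\cal W}_0$ along the sequence.

Consider first a Lorentz solution in which $h$ is hyperbolic or parabolic. Then $h^nv_1$ escapes to infinity on the velocity hyperboloid, and ${\cal W}_n$ diverges by eq.~(\ref{twobody}). Every cluster of fewer than $N$ particles must therefore have elliptic holonomy, where we count the identity as elliptic.

Suppose in addition that the solution is {\it asymptotically conical}, meaning that $g$ is a non-trivial rotation. We can then use a theorem of Maret~\cite{Maret}. It states that a PSL(2,$\mathbb R$) representation of the fundamental group of a punctured sphere, which is elliptic on every simple closed curve and non-trivial around every puncture, either has its image in a compact subgroup or is a Deroin--Tholozan representation. In the first case all velocities coincide, and $\beta=\sigma$. In the second, either the solution or its mirror image is subcritical.\footnote{These representations are characterised by the property that the lifts around all $N+1$ punctures, each with translation number in $(0,2\pi)$, multiply to a translation by $2\pi$ or by $2\pi N$~\cite{DT}. The first alternative is $\beta<\pi$, and a reflection exchanges the two.} The mirror image has half-angles $\pi-\alpha_i$, and can be subcritical only if $\sigma>(N-1)\pi$. For $\sigma<\pi$, the solution itself must thus be subcritical. For $\Lambda<0$, this argument applies to each half separately.

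In flat space there is a further obstruction. Take $k=2$, with $h$ a non-trivial rotation, and choose a frame in which $\hat h$ is diagonal, with eigenvalues $e^{\pm i(\beta_2+\eps\beta_2')}$. Here $\beta_2'$ is proportional to the angular momentum of the pair. Writing $b=(g_1)_{12}(g_N)_{21}$ for a product of matrix entries in this frame, the $\eps$ part of ${\cal W}_n$ is
\begin{equation}
-4n\,\beta_2'\;{\rm Im}\left(b\,e^{2in\beta_2}\right)+{\cal O}(1).
\end{equation}
We may choose our sequence such that $e^{2in\beta_2}\to1$ as well, by adjoining a U(1) factor to the compact group. Then ${\cal W}_n$ diverges unless $\beta_2'\,{\rm Im}\,b=0$. The first factor can be changed by varying the impact parameter of the pair. The second vanishes only if the spatial velocities of particles $1$ and $N$ are linearly dependent in the rest frame of the pair. Every non-empty open set of solutions therefore contains one for which recurrence fails. Physically, each turn displaces the pair in time relative to the other particles, and these displacements accumulate.

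For $\Lambda>0$, again take $k=2$. The trace of $\hat h$ is a non-constant holomorphic function of the holonomies, so on an open dense set $\hat h$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Then ${\cal W}_n=b\lambda^{2n}+{\cal O}(1)$, where $b\neq0$ unless $\hat g_1$ or $\hat g_N$ shares an eigenvector with $\hat h$. Recurrence once more fails on a dense set. Combining these facts with (I), (II) and (IV), we have proved:

\medskip\noindent
{\bf (V)} {\it Let $N\geq3$.
\begin{enumerate}
\item[(a)] For $\Lambda\geq0$, no non-empty open set of solutions has a doppelg\"{a}nger in Chern--Simons theory with a compact gauge group.
\item[(b)] For $\Lambda<0$ and $\sigma^\pm<\pi$, a set of asymptotically conical solutions has such a doppelg\"{a}nger if and only if all of its members are subcritical.
\item[(c)] For $\sigma<\pi$, the same criterion holds for Lorentz solutions. In particular, the range of (III) cannot be extended to supercritical conical solutions by any map to a compact BF theory in which $A$ is a doppelg\"{a}nger of $\omega$.
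\end{enumerate}}

\noindent
If the holonomy at infinity is not a rotation, our argument still excludes any solution containing a smaller cluster with hyperbolic or parabolic holonomy. It does not decide the remaining cases.

\section{Conclusion}
\label{sec:conclude}

In this paper, we have asked which solutions of three-dimensional gravity have counterparts in a gauge theory with a compact group. Replacing generators reaches only particles that share a common axis. Matching inner products reaches the whole subcritical many-body problem, and does so invertibly and compatibly with braiding and Poisson brackets. The expectation of ref.~\cite{MRW}, that not all solutions can be mapped, is thus correct. However, the obstruction is not the absence of a matching subalgebra. It is that braiding is recurrent in a compact Chern--Simons theory, whereas in gravity it need not be. This explains both the role of the Gott and BTZ thresholds, and why flat space calls for BF theory while anti-de Sitter space admits two copies of Chern--Simons theory.

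Several questions remain. Our colour group grows with the number of particles, and we have not determined the smallest group that suffices. Our analysis is also classical, and it would be interesting to know whether the equivalence of phase spaces survives quantisation. Finally, we have relied on the absence of local degrees of freedom, so that nothing here applies directly in four dimensions. The example nevertheless shows that an exact correspondence can relate gravity to non-commuting colour charges, provided that each charge is allowed to depend on the kinematics of the entire system.

\begin{thebibliography}{99}
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``Perturbative quantum gravity as a double copy of gauge theory,'' arXiv:1004.0476.
\bibitem{MOW} R.~Monteiro, D.~O'Connell and C.~D.~White, ``Black holes and the double copy,'' arXiv:1410.0239.
\bibitem{Weyl} A.~Luna, R.~Monteiro, I.~Nicholson and D.~O'Connell, ``Type D spacetimes and the Weyl double copy,'' arXiv:1810.08183.
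\bibitem{Flatland} C.~Cheung, J.~Mangan, J.~Parra-Martinez and N.~Shah, ``Non-perturbative double copy in flatland,'' arXiv:2204.07130.
\bibitem{AW} K.~Armstrong-Williams, ``Spinors, doppelg\"{a}ngers and the non-perturbative classical double copy,'' arXiv:2610.23384.
\bibitem{AT} A.~Ach\'{u}carro and P.~K.~Townsend, ``A Chern--Simons action for three-dimensional anti-de Sitter supergravity theories,'' Phys.\ Lett.\ B {\bf 180} (1986) 89.
\bibitem{Witten} E.~Witten, ``(2+1)-dimensional gravity as an exactly soluble system,'' Nucl.\ Phys.\ B {\bf 311} (1988) 46.
\bibitem{CM} C.~Cheung and J.~Mangan, ``Covariant color-kinematics duality,'' arXiv:2108.02276.
\bibitem{MRW} N.~Moynihan, M.~L.~Reichenberg Ashby and C.~D.~White, ``The double copy as a doppelg\"{a}nger,'' arXiv:2509.22350.
\bibitem{BBZ} M.~Ben-Shahar, F.~Bonechi and M.~Zabzine, ``3D gravity and double copy theory,'' arXiv:2603.28639.
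\bibitem{6D} ``3D gravity and double copy from 6D,'' arXiv:2612.21964.
\bibitem{Gott} J.~R.~Gott, ``Closed timelike curves produced by pairs of moving cosmic strings: exact solutions,'' Phys.\ Rev.\ Lett.\ {\bf 66} (1991) 1126.
\bibitem{BTZ} M.~Ba\~{n}ados, C.~Teitelboim and J.~Zanelli, ``The black hole in three-dimensional space-time,'' Phys.\ Rev.\ Lett.\ {\bf 69} (1992) 1849.
\bibitem{Katz} N.~M.~Katz, {\it Rigid Local Systems}, Princeton University Press (1996).
\bibitem{DR} M.~Dettweiler and S.~Reiter, ``An algorithm of Katz and its application to the inverse Galois problem,'' J.\ Symbolic Comput.\ {\bf 30} (2000) 761.
\bibitem{BoalchKlein} P.~Boalch, ``From Klein to Painlev\'{e} via Fourier, Laplace and Jimbo,'' Proc.\ London Math.\ Soc.\ {\bf 90} (2005) 167.
\bibitem{BoalchWeyl} P.~Boalch, ``Global Weyl groups and a new theory of multiplicative quiver varieties,'' arXiv:1307.1033.
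\bibitem{DT} B.~Deroin and N.~Tholozan, ``Super-maximal representations from fundamental groups of punctured surfaces to PSL(2,$\mathbb R$),'' arXiv:1604.00330.
\bibitem{CL} S.~Cantat and F.~Loray, ``Dynamics on character varieties and Malgrange irreducibility of Painlev\'{e} VI equation,'' Ann.\ Inst.\ Fourier {\bf 59} (2009) 2927.
\bibitem{LLL} Y.~H.~J.~Lam, A.~Landesman and D.~Litt, ``Finite braid group orbits on SL$_2$-character varieties,'' arXiv:2308.01376.
\bibitem{BM} S.~Bronstein and A.~Maret, ``Tykhyy's conjecture on finite mapping class group orbits,'' arXiv:2409.04379.
\bibitem{Negami} H.~Negami, ``A closed signature formula for the Katz--Long--Moody Hermitian form,'' arXiv:2609.11793.
\bibitem{Meusburger} C.~Meusburger, ``Geometrical (2+1)-gravity and the Chern--Simons formulation: grafting, Dehn twists, Wilson loop observables and the cosmological constant,'' Commun.\ Math.\ Phys.\ {\bf 273} (2007) 705.
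\bibitem{DJH} S.~Deser, R.~Jackiw and G.~'t~Hooft, ``Three-dimensional Einstein gravity: dynamics of flat space,'' Annals Phys.\ {\bf 152} (1984) 220.
\bibitem{Carlip} S.~Carlip, ``Exact quantum scattering in (2+1)-dimensional gravity,'' Nucl.\ Phys.\ B {\bf 324} (1989) 106.
\bibitem{CFGO} S.~M.~Carroll, E.~Farhi, A.~H.~Guth and K.~D.~Olum, ``Energy-momentum restrictions on the creation of Gott time machines,'' Phys.\ Rev.\ D {\bf 50} (1994) 6190.
\bibitem{Goldman} W.~M.~Goldman, ``Invariant functions on Lie groups and Hamiltonian flows of surface group representations,'' Invent.\ Math.\ {\bf 85} (1986) 263.
\bibitem{FR} V.~V.~Fock and A.~A.~Rosly, ``Poisson structure on moduli of flat connections on Riemann surfaces and $r$-matrix,'' arXiv:math/9802054.
\bibitem{Maret} A.~Maret, ``Totally elliptic surface group representations,'' arXiv:2411.19748.
\end{thebibliography}

\end{document}
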